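\documentclass[aps,prd,nofootinbib,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{A coupling-independent consistency relation and duality for constant-roll inflation with non-minimal derivative coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study constant-roll inflation with a kinetic coupling to the Einstein tensor, without expanding in the roll rate $\eta=-\ddot\phi/(H\dot\phi)$ or in the coupling. We prove an asymptotic expansion of the power spectra whose remainder is uniform from the general relativity limit to the high friction limit. It gives the scalar tilt $n_s$ to first order and the tensor tilt $n_T$ to second order in closed form, ultra-slow roll included. The existing Bessel-approximation formulae are incorrect at first order, and for ultra-slow roll they have the wrong sign in both limits. For $-1<\eta<3/2$ the consistency relation is, at leading order,
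$r=-2^{n_s+1}\sqrt{\pi}\,n_T/[\Gamma(2-n_s/2)\Gamma((1+n_s)/2)]$
for every strength of the coupling. The leading-order duality of $n_s$ and $r$ under $\eta\to3-\eta$, which had been reported to fail, also holds for every coupling. It is broken by the tensor tilt. We prove that the consistency relation and the duality hold in all Horndeski theories near a regular de Sitter point with a constant field.
\end{abstract}

\maketitle

\section{Introduction}

Inflation explains the flatness and homogeneity of the Universe and supplies the seeds of its structure \cite{Starobinsky,Guth}. Coupling the kinetic term of the inflaton to the Einstein tensor increases the friction on the field, so that steep potentials such as that of the Higgs boson can drive inflation \cite{Germani}. The slow-roll predictions of these models are known to second order \cite{Tsujikawa,Yang}.

In constant-roll inflation the rate $\eta=-\ddot\phi/(H\dot\phi)$ is constant and may be of order one \cite{Martin,MSY}. For a canonical field, the models with $\eta=\alpha$ and $\eta=3-\alpha$ have the same $n_s$ and $r$ at leading order \cite{Tzirakis,Morse}. This is an instance of Wands duality \cite{Wands}, and corrections in $\epsilon_H=-\dot H/H^2$ spoil it \cite{GGY}. With the derivative coupling, exact constant-roll backgrounds were found in Ref.~\cite{Oliveros}. Liu, Gong and Yi \cite{LGY} then computed the perturbations with the Bessel approximation and reached three conclusions. The tilt $n_s$ depends on whether one differentiates before or after imposing horizon crossing. The relation $r=-8n_T$ fails, by a factor that depends on the coupling. The duality of $r$ is lost when the coupling is present.

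The Bessel approximation treats $\epsilon_H$ and the sound speeds as constants. In constant roll, however, $\epsilon_H$ changes by a factor $e^{-2\eta}$ in each $e$-fold, so the error is as large as the correction being computed. Yi and Gong pointed out the need for a better method \cite{YG}. High-order slow-roll expansions \cite{Bianchi}, now available at arbitrary order for canonical and $k$-inflation \cite{Giare}, expand in $\eta$. Generalized slow roll \cite{Stewart,Choe,MH} allows fast variation but expands about a scale-invariant spectrum. This covers the tensor modes, and the function $B_T$ below is a power-law moment of the window function of Ref.~\cite{Stewart}, but it does not cover scalar modes with general $\eta$. The recent analytic constant-roll spectra of Ref.~\cite{MPTW} take $H$ to be constant.

In this paper we compute the spectra with a proved error bound, keeping the full dependence on $\eta$ and on the coupling. We recover the leading-order $n_s$ and $r$ of Ref.~\cite{LGY}, but all three conclusions are modified. There is a single scalar tilt, which differs from both earlier expressions. The relation among $r$, $n_T$ and $n_s$ does not contain the coupling. The duality survives. The last two statements extend to the Horndeski class. They are finite-$\eta$ counterparts of the known robustness of slow-roll tensor predictions \cite{CGNV,BLP}.

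Section~\ref{sec:bg} sets up the background and the mode equations. Section~\ref{sec:cr} proves the expansion and derives the spectra and the consistency relation. Section~\ref{sec:dual} treats the duality and Horndeski theories, and Sec.~\ref{sec:con} concludes. We set $M_{pl}=1$.

\section{Inflation with non-minimal derivative coupling}\label{sec:bg}

\subsection{The background}

We consider, with $M^2>0$,
\begin{equation}
S=\frac12\int \dd^4x\sqrt{-g}\left[R-\left(g^{\mu\nu}-\frac{G^{\mu\nu}}{M^2}\right)\partial_\mu\phi\,\partial_\nu\phi-2V(\phi)\right].
\end{equation}
In terms of $F=H^2/M^2$ and $Q=\dot\phi^2/(2M^2)$, a flat homogeneous background obeys \cite{Yang,LGY}
\begin{equation}\label{bg}
3H^2=\frac{\dot\phi^2}{2}(1+9F)+V,\qquad
\frac{\dd}{\dd t}\left[a^3\dot\phi(1+3F)\right]=-a^3V_{,\phi},\qquad
(1-Q)\epsilon_H=Q\left(3+2\eta+\frac1F\right).
\end{equation}
We use the variables
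\begin{equation}\label{vars}
\epsilon=\frac{(1+3F)\dot\phi^2}{2H^2},\qquad \theta=\frac{3F}{1+3F}.
\end{equation}
The general relativity (GR) limit is $\theta=0$, where $\epsilon=\epsilon_H$. The high friction limit is $\theta=1$. Let $\dd N=H\dd t$, and let a subscript $N$ denote a derivative. Then, exactly,
\begin{equation}\label{flow}
Q=\frac{\theta\epsilon}{3},\qquad
\epsilon_H=\frac{\epsilon+2\eta Q}{1-Q},\qquad
\epsilon_N=2\epsilon\left[(1-\theta)\epsilon_H-\eta\right],\qquad
\theta_N=-2\theta(1-\theta)\epsilon_H .
\end{equation}
For constant $\eta$ this system is closed, and $Q\propto a^{-2\eta}$.

\subsection{The perturbations}

The curvature perturbation $\zeta$ and each tensor polarization have an action of the form
\begin{equation}
S_2=\int\dd t\,\dd^3x\,a^3\left[\cG\,\dot\psi^2-\frac{\cF}{a^2}(\partial_i\psi)^2\right],\qquad c^2=\frac{\cF}{\cG}.
\end{equation}
The coefficients are $(\cG_S,\cF_S)$ for scalars and $(\cG_T,\cF_T)/4$ for tensors, with polarization tensors normalized by $e_{ij}e_{ij}=2$. In any Horndeski theory \cite{KYY},
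\begin{equation}\label{KYY}
\cG_S=\frac{\Sigma\,\cG_T^2}{\Theta^2}+3\cG_T,\qquad
\cF_S=\frac1a\frac{\dd}{\dd t}\left(\frac{a\,\cG_T^2}{\Theta}\right)-\cF_T .
\end{equation}
In our model $\cG_T=1-Q$, $\cF_T=1+Q$, $\Theta=H(1-3Q)$ and $\Sigma=\dot\phi^2/2-3H^2+18H^2Q$. With Eq.~\eqref{flow} these give
\begin{equation}\label{GF}
\cG_S=\epsilon\,\frac{(1-Q)(1-Q+4\theta Q)}{(1-3Q)^2},\qquad
\cF_S=\epsilon\,\frac{(1-3Q)(1-Q+\frac43\theta Q)-4\eta\theta Q(1-Q)}{(1-3Q)^2}.
\end{equation}
Thus the scalar action is normalized by $\epsilon$, which differs from $\epsilon_H$ already at leading order.

Let $x=k/(aH)$. We put $N=0$ at $x=1$ and label quantities at that time by $k$. The mode equation is
\begin{equation}\label{mode}
\psi_{NN}+\Upsilon\psi_N+c^2x^2\psi=0,\qquad \Upsilon=\left[\ln(a^3H\cG)\right]_N,\qquad x_N=-(1-\epsilon_H)x .
\end{equation}
For $S=\psi_N/\psi$, this equation and the canonical Wronskian condition become
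\begin{equation}\label{ric}
S_N+S^2+\Upsilon S+c^2x^2=0,\qquad |\psi|^2=-\frac{1}{4a^3H\cG\,\mathrm{Im}\,S}.
\end{equation}
The spectra are $\cP_\zeta=k^3|\zeta|^2/(2\pi^2)$ and $\cP_T=2k^3|\psi|^2/\pi^2$. They are evaluated at a fixed late time $N_f$, and the tilts are their logarithmic derivatives at that time.

\section{The constant-roll inflation}\label{sec:cr}

\subsection{Expansion of the spectra}

We state the expansion in a form that covers all our applications. Suppose that the background is described by a small parameter $\lambda$ and a bounded parameter $\theta$, with
\begin{equation}\label{hyp}
\lambda_N=\lambda[-s+O(\lambda)],\quad \theta_N=O(\lambda),\quad
\epsilon_H=O(\lambda),\quad \Upsilon=2\nu+O(\lambda),\quad c=1+O(\lambda),
\end{equation}
where all five functions are real analytic in $(\lambda,\theta)$. In our model $\lambda=\epsilon$ and $s=2\eta$. Tensors have $\nu=3/2$ and scalars have $\nu=3/2-\eta$.

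For $x\gg1$, Eq.~\eqref{ric} has a unique formal solution $\sum_{l\ge0}A_l(\lambda,\theta)x^{1-l}$ with $A_0=-ic$. Each $A_l$ follows from the earlier ones by differentiation and division by $2A_0$, so it is analytic. The truncation $S^{\rm ad}$ at $l=m$ solves Eq.~\eqref{ric} up to $O(x^{1-m})$.

We assume that $0<\lambda\le\lambda_*$ on an interval $N_i\le N\le N_f$, where $\lambda_*$ is a small constant. We require $x_f\le1$ and $x_i\ge\lambda_k^{-\delta}$ for some fixed $\delta>0$. The initial state is an adiabatic vacuum of sufficiently high order $m$. This means that $S-S^{\rm ad}$ and its derivatives in $\ln k$ are $O(x_i^{1-m})$ at $N_i$. A finite $N_i$ is needed for $\eta>0$, because $\epsilon$ then grows towards the past.

\begin{theorem}\label{th1}
Let $\nu>0$ and $0<\kappa<\min(2,2\nu)$. Let $n\ge0$ be an integer, and let $n<\gamma\le n+1$ satisfy $\gamma\max(-s,0)<\kappa$. Then
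\begin{equation}\label{exp}
\ln\frac{4k^3\cG_k|\psi(N_f)|^2}{H_k^2}=\ln\cN(\nu)+\sum_{j=1}^nC_j\lambda_k^j+O(\lambda_k^\gamma+x_f^\kappa),\qquad
\cN(\nu)=\frac{2^{2\nu-1}\Gamma(\nu)^2}{\pi}.
\end{equation}
The $C_j$ are given by the convergent integrals \eqref{Sj} and \eqref{amp} below, and do not depend on $N_i$ or $N_f$. The remainder is uniform for $(s,\nu,\theta_k)$ in compact sets on which these inequalities hold. The expansion may be differentiated any fixed number of times in $\ln k$, with a remainder of the same order.
\end{theorem}

\begin{proof}
Choose $\beta_\pm>\max(\pm s,0)$ with $\gamma\beta_-<\kappa$, and put $\varpi(x)=\max(x^{\beta_+},x^{-\beta_-})$.

\emph{Step 1: the background.} Integrating Eq.~\eqref{hyp} from $x=1$ shows that $\ln[\lambda/(\lambda_kx^s)]$ and $\theta-\theta_k$ are $O(|\lambda_k|\varpi)$ as long as $|\lambda_k|\varpi$ is small. This also holds for complex $\lambda_k$. By Cauchy's estimate, the $j$th Taylor coefficient in $\lambda_k$ of each background function is $O(\varpi^j)$, and the remainder after order $L$ is $O((\lambda_k\varpi)^{L+1})$. Using $\ell=(x^s-1)/s$ as the time variable ($\ell=\ln x$ if $s=0$) shows that these coefficients are polynomials in $\ell$ and $s$. They therefore continue to the first quadrant of $x$.

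\emph{Step 2: the series.} Insert $S=\sum_j\lambda_k^jS_j(x)$ in Eq.~\eqref{ric}. Writing $H_\nu$ for the Hankel function $H_\nu^{(1)}$, we take $S_0=-xH_{\nu-1}/H_\nu$. At order $j\ge1$,
\[
xS_j'-2(S_0+\nu)S_j=R_j ,
\]
where $R_j$ is the coefficient of $\lambda_k^j$ in $\epsilon_HxS'+S^2+(\Upsilon-2\nu)S+c^2x^2$, with $S$ truncated at order $j-1$. The function $H_\nu$ has no zeros in the first quadrant, and the homogeneous solution $H_\nu^{-2}$ grows exponentially towards $i\infty$. So the only solution of polynomial growth is
\begin{equation}\label{Sj}
S_j(x)=-\frac{1}{H_\nu(x)^2}\int_x^{x+i\infty}H_\nu(x')^2R_j(x')\frac{\dd x'}{x'} .
\end{equation}
The $j$th Taylor coefficient of $S^{\rm ad}$ also has polynomial growth. By induction, starting from the Hankel asymptotic series, it solves the same equation up to an arbitrarily high power of $1/x$ when $m$ is large. Applying Eq.~\eqref{Sj} to the difference shows that it agrees with $S_j$ to that accuracy.

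For $x\le1$ we have $S_0,\,xS_0'=O(x^\kappa)$ and $|H_\nu|^{-2}\asymp x^{2\nu}$. If the bound
\begin{equation}\label{small}
S_j,\ xS_j'=O(x^{\kappa-j\beta_-})
\end{equation}
holds below order $j$, then $R_j=O(x^{\kappa-j\beta_-})$. Since $\kappa<2\nu$, integrating from $x=1$ gives the bound at order $j$.

\emph{Step 3: comparison with the exact solution.} Decrease $\delta$ so that $\delta\beta_+\le1/2$, and choose $\gamma/\kappa<\rho<1/\beta_-$. Set $x_1=\lambda_k^{-\delta}$ and $x_2=\max(x_f,\lambda_k^\rho)$. If $\bar S$ solves Eq.~\eqref{ric} with residual $E$, then $\Delta=S-\bar S$ obeys
\begin{equation}\label{err}
\Delta_N+(2\bar S+\Upsilon+\Delta)\Delta=-E .
\end{equation}

For $x\ge x_1$ take $\bar S=S^{\rm ad}$. Because $A_0$ is imaginary, $\mathrm{Re}(2\bar S+\Upsilon)$ has a bound independent of $m$ at large $x$. While $|\Delta|\le1$, errors therefore grow at a fixed rate in $N$. On the other hand, $x^{1-m}$ decays at a rate of at least $(m-1)/2$. For large $m$, Gronwall's inequality gives $\Delta=O(x^{1-m})$.

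For $x_2\le x\le x_1$ take $\bar S=\sum_{j\le L}\lambda_k^jS_j$. In this window $\lambda_k\varpi$ is bounded by a positive power of $\lambda_k$. By Steps 1 and 2, both $E$ and $\Delta(x_1)$ are smaller than any prescribed power of $\lambda_k$ if first $L$ and then $m$ are taken large. For small $\lambda_k$, $\mathrm{Re}(2\bar S+\Upsilon)$ has a bound independent of $L$. The window lasts $O(|\ln\lambda_k|)$ $e$-folds, so it amplifies errors by only a fixed power of $1/\lambda_k$. Hence $\Delta$ is smaller than any prescribed power of $\lambda_k$ throughout the window.

For $x_f\le x\le x_2$, Eq.~\eqref{ric} gives $|S|_N\le-(\Upsilon-|S|)|S|+c^2x^2$. Equation~\eqref{small} gives $S=O(x^\kappa)$ at $x_2$. This bound persists for small $\lambda_*$, because $\kappa<\min(2,2\nu)$.

\emph{Step 4: the amplitude.} By Eq.~\eqref{ric}, the left side of Eq.~\eqref{exp} equals
\begin{equation}\label{amp}
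-\ln[-\mathrm{Im}\,S(1)]+2\,\mathrm{Re}\int_{x_f}^1\frac{S}{1-\epsilon_H}\frac{\dd x}{x}.
\end{equation}
Define $C_j$ as the $j$th Taylor coefficient of this expression with $x_f=0$. It converges for $j\le n$ by Eq.~\eqref{small}. The zeroth coefficient is the usual Hankel value $\ln\cN(\nu)$. The range $x<x_2$ contributes $O(x_2^\kappa)=O(x_f^\kappa+\lambda_k^\gamma)$, both to the exact integral and to the terms with $j\le n$. For $j>n$ and $x_2\le x\le1$ we have $\lambda_k^jx^{\kappa-j\beta_-}\le\lambda_k^\gamma x^{\kappa-\gamma\beta_-}$, which integrates to $O(\lambda_k^\gamma)$. This proves Eq.~\eqref{exp}.

To differentiate, hold the matching times fixed and apply $k\partial_k$. On the series it acts as $x\partial_x$ plus the flow of $(\lambda_k,\theta_k)$, which preserves the order of the Taylor remainders. The differentiated Eq.~\eqref{err} is linear, with coefficient $2S+\Upsilon$. Its source is larger by at most a fixed power of $x$ in the first region and of $1/\lambda_k$ in the second, which larger $m$ and $L$ absorb. In the last region, $(k\partial_kS)_N+(2S+\Upsilon)k\partial_kS=-2c^2x^2$ gives $k\partial_kS=O(x^\kappa)$. Higher derivatives follow in the same way. All constants are uniform on the stated compact sets.
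\end{proof}

Each $C_j$ is a polynomial in the Taylor coefficients of the functions in Eq.~\eqref{hyp}. At fixed $\nu$, the coefficients of this polynomial are analytic in $s$, since the integrals converge locally uniformly for complex $s$. We may therefore compute them at large $s$ and continue analytically.

We now do so at first order, with $s=2\eta$. In the variable $u=e^{-N}$, Eq.~\eqref{mode} reads
\begin{equation}\label{pw}
(u^{1-2\nu}p\,\psi')'+u^{1-2\nu}w\,\psi=0,\qquad
p=1+p_0+p_1u^{2\eta},\quad w=1+w_0+w_1u^{2\eta},
\end{equation}
with small constants $p_i$ and $w_i$. The Wronskian gives $|\psi|^2\propto1/\mathrm{Im}\,W$, where $W=u^{1-2\nu}p\,\psi'/\psi$. Rescaling $u$ shows that $p_0$ and $w_0$ change $\ln\mathrm{Im}\,W(0)$ by $(1-\nu)p_0+\nu w_0$. For the other terms we linearize about $\psi_0=u^\nu H_\nu(u)$:
\begin{equation}
(\psi_0^2\,\delta W)'=u^{1+2\eta}\left(p_1H_{\nu-1}^2-w_1H_\nu^2\right).
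\end{equation}
We integrate along $u=it$ and use $\psi_0(0)=-i2^\nu\Gamma(\nu)/\pi$ and $\mathrm{Im}\,W_0=2/(\pi|\psi_0|^2)$. This gives
\begin{equation}
\delta\ln\mathrm{Im}\,W(0)=\frac2\pi\sin[\pi(\nu-\eta)]\int_0^\infty t^{1+2\eta}\left(p_1K_{\nu-1}^2+w_1K_\nu^2\right)\dd t .
\end{equation}
The standard integral
\[
\int_0^\infty t^{1+2\eta}K_\mu^2\,\dd t=\frac{\sqrt\pi\,\Gamma(1+\eta)\Gamma(1+\eta+\mu)\Gamma(1+\eta-\mu)}{4\,\Gamma(3/2+\eta)}
\]
and the reflection formula then give
\begin{gather}
\delta\ln|\psi|^2=-(1-\nu)p_0-\nu w_0-B_\nu(\eta)\left[(1+\eta-\nu)p_1+(\eta+\nu)w_1\right],\label{resp}\\
B_\nu(\eta)=\frac{\Gamma(3/2)\,\Gamma(1+\eta)\,\Gamma(\nu+\eta)}{\Gamma(3/2+\eta)\,\Gamma(\nu-\eta)} .
\end{gather}

From now on, background quantities without a label are evaluated at $aH=k$. We omit the term $O(x_f^\kappa)$. It is no larger than the other remainder if we take $N_f\to\infty$ for $\eta>0$, or take $N_f$ at $\epsilon=\lambda_*$ for $\eta<0$. First-order formulae hold for $\eta>-1$, with remainder $O(\epsilon^\gamma)$. Here $\gamma=2$ if $\eta>-1/2$, and otherwise $\gamma$ is any number with $1<\gamma<1/|\eta|$. Apparent poles in $\eta$ inside the range of validity are removable, because the $C_j$ are continuous.

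\subsection{Scalar perturbations}

For scalars, $p=(H/H_k)\,\cG_S/(\epsilon_ku^{2\eta})$ and $w=(H_k/H)\,\cF_S/(\epsilon_ku^{2\eta})$. Put $h=\epsilon_H/(2\eta)$. To first order, Eq.~\eqref{flow} gives
\[
H(u)=H_k\left[1+h(u^{2\eta}-1)\right],\qquad
\epsilon(u)=\epsilon_ku^{2\eta}\left[1-2(1-\theta)h(u^{2\eta}-1)\right].
\]
Equation~\eqref{GF} then yields
\begin{equation}
\begin{aligned}
p_0&=(1-2\theta)h,& p_1&=-p_0+4(1+\theta)Q,\\
w_0&=(3-2\theta)h,& w_1&=-w_0+\left(2+\tfrac43\theta-4\eta\theta\right)Q .
\end{aligned}
\end{equation}
With $\nu=3/2-\eta$, the two combinations in Eq.~\eqref{resp} are
\begin{equation}\label{comb}
(1-\nu)p_0+\nu w_0=\frac{(2-\eta-\theta)\epsilon_H}{\eta},\qquad
(1+\eta-\nu)p_1+(\eta+\nu)w_1=-\frac{\mathcal K\,\epsilon}{\eta},
\end{equation}
where
\begin{equation}\label{K}
\mathcal K(\eta,\theta)=2+\eta-(1+\eta+2\eta^2)\,\theta-\tfrac23\eta(1+3\eta)\,\theta^2 .
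\end{equation}
For $\eta<3/2$ this determines the spectrum.

For $\eta>3/2$, $\zeta$ grows outside the horizon. We then exchange the field and its momentum, as in Ref.~\cite{BGV}. The momentum $\Pi=a^3H\cG_S\zeta_N$ satisfies $\Pi_N=-a^3H\cF_Sx^2\zeta$. It therefore obeys Eqs.~\eqref{mode} and \eqref{ric} with the same $c$ and with $\cG=1/(a^4k^2\cF_S)$. Its logarithmic derivative is $-c^2x^2/S$, so its state is also adiabatic. The exchange acts as $(\nu,p,w)\to(1-\nu,1/w,1/p)$, which reverses the sign of both combinations \eqref{comb}. Since $1-\nu>1$, Theorem~\ref{th1} applies to $\Pi$.

To return to $\zeta$, note that $Y=\Pi_N/(x^2\Pi)$ obeys
\[
Y_N+[2\eta-3+O(\epsilon)]Y+c^2+x^2Y^2=0 .
\]
At late times $\epsilon=O(x^{2\eta})$, and the bound on $\Pi_N/\Pi$ from the proof gives $x^2Y^2=O(x^{\kappa})$ for every $\kappa<2$. Hence $Y=-1/(2\eta-3)+O(x^\kappa)$ for $\kappa<\min(2,2\eta-3)$. It follows that $\zeta\to\Pi/[(2\eta-3)J]$, where $J=a^3H\epsilon$. Also, $\cN(1-\nu)=(2\eta-3)^2\cN(|\nu|)$.

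The two cases combine into
\begin{equation}\label{Ps}
\cP_\zeta=\cN(|\nu|)\,\frac{H^2}{8\pi^2\epsilon}\;\mathcal D^2
\left[1+\frac{B_S\,\mathcal K\,\epsilon\mp(2-\eta-\theta)\epsilon_H}{\eta}+O(\epsilon^\gamma)\right].
\end{equation}
For $\eta<3/2$ the upper sign applies and $\mathcal D=1$. For $\eta>3/2$ the lower sign applies and $\mathcal D=J_k/J_f$ is the growth factor. The coefficient $B_S$ is $B_\nu$ in the first case and $-B_{1-\nu}$ in the second:
\begin{equation}
B_S(\eta)=
\begin{cases}
\dfrac{\pi\,\Gamma(1+\eta)}{4\,\Gamma(3/2+\eta)\,\Gamma(3/2-2\eta)}, & -1<\eta<3/2,\\[3mm]
\dfrac{\Gamma(1+\eta)\,\Gamma(2\eta-1/2)}{4\,\Gamma(3/2+\eta)}, & \eta>3/2 .
\end{cases}
\end{equation}
We differentiate using $\dd/\dd\ln k=(1-\epsilon_H)^{-1}\dd/\dd N$. The terms proportional to $(2-\eta-\theta)\epsilon_H$ cancel, and
\begin{equation}\label{ns}
n_s-1=3-|3-2\eta|-2B_S(\eta)\,\mathcal K(\eta,\theta)\,\epsilon+O(\epsilon^\gamma).
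\end{equation}
No ordering ambiguity arises, since Eq.~\eqref{Ps} is the spectrum as a function of $k$ at a fixed time. As $\eta\to0$ the correction becomes $-2\epsilon(2+3F)/(1+3F)$, the slow-roll result \cite{Tsujikawa,Yang}.

\subsection{Tensor perturbations}

For tensors, $p=(H/H_k)(1-Q)$ and $w=(H_k/H)(1+Q)$. Thus $w_0=-p_0=h$ and
\[
p_1=-w_1=h-Q=\frac{\epsilon}{2\eta}.
\]
The variation of the tensor speed cancels the difference between $\epsilon_H$ and $\epsilon$. Equation~\eqref{resp} with $\nu=3/2$ gives
\begin{gather}
\cP_T=\frac{2H^2}{\pi^2}\left[1+\frac{B_T\,\epsilon-\epsilon_H}{\eta}+O(\epsilon^\gamma)\right],\qquad
B_T(\eta)=\frac{\Gamma(3/2)\,\Gamma(1+\eta)}{\Gamma(3/2-\eta)},\label{Pt}\\
n_T=-2B_T(\eta)\,\epsilon+O(\epsilon^\gamma).\label{nt}
\end{gather}

The coupling first appears at second order. To find this term we use the frame in which tensors have unit speed \cite{CGNV}. Its scale factor and Hubble rate are
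\begin{equation}
\tilde a=a(1-Q^2)^{1/4},\qquad
\tilde H=H\,\frac{(1-Q)^{1/4}}{(1+Q)^{3/4}}\left(1+\frac{\eta Q^2}{1-Q^2}\right).
\end{equation}
As before we work at large $s=2\eta$. Let $H_0$ and $F_0$ be the late-time limits of $H$ and $F$, and put $y=(1+3F_0)\dot\phi^2/(2sH_0^2)\propto a^{-s}$. Integrating Eq.~\eqref{flow} to second order gives
\[
\ln(H/H_0)=y+Q+\tfrac12(y+Q)\left[Q-2(1-\theta)y\right].
\]
Also $\ln(\tilde H/H)=-Q+(\frac14+\eta)Q^2$ to this order, and $Q\simeq2\eta\theta y/3$. Therefore
\begin{equation}
\ln\frac{\tilde H}{H_0}=y-\sigma y^2,\qquad
\sigma=1-\theta+\frac{\eta\theta}{3}-\frac{\eta(6+3\eta+4\eta^2)}{9}\,\theta^2 .
\end{equation}
In the variable $\xi=k\int_{\tilde a}^\infty\dd\tilde a/(\tilde a^2\tilde H)$, the mode equation is $(\tilde a^2\psi')'+\tilde a^2\psi=0$. Let $\bar y$ be the value of $y$ at $a=k/H_0$. Inverting the integral gives $\tilde a=k\,e^{\beta}/(H_0\xi)$, with
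\begin{equation}
\beta=b_1\bar y\,\xi^s+b_2\bar y^2\xi^{2s},\qquad
b_1=-\frac1{1+s},\qquad b_2=\frac{\sigma+1/2}{1+2s}-\frac{s+1/2}{(1+s)^2}.
\end{equation}

The function $\chi=\tilde a\psi'$ obeys $\chi''+(1-U)\chi=0$, with $U=\beta'^2-\beta''-2\beta'/\xi$. Near $\xi=0$ we have $\tilde a^2\psi'/\psi\propto1/\xi+\chi'/\chi+O(\xi)$. Hence $1/\cP_T\propto\mathrm{Im}(\chi'/\chi)$ at $\xi=0$. Now set $\xi=it$ and $\mu=-\chi_{,t}/\chi$. Then $\mu_{,t}=\mu^2-1-U$, where $U$ is the same expression in $t$ with $\bar y$ replaced by $y_E=e^{i\pi\eta}\bar y$, and $\cP_T=2H_0^2/[\pi^2\,\mathrm{Re}\,\mu(0)]$. Iterating twice about $\mu=1$ and integrating by parts gives
\begin{equation}
\mu(0)=1+I+\frac{I^2}{2}-\int_0^\infty e^{-2t}\left(\int_0^tU\,\dd t'\right)^2\dd t,\qquad I=\int_0^\infty e^{-2t}U\,\dd t .
\end{equation}
These are Gamma integrals. With $T(s)=2^{-s}\Gamma(2+s)/(1-s)$,
\begin{equation}
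\mu(0)=1+2b_1T(s)\,y_E+\left\{2b_1^2T(s)^2+T(2s)\left[2b_2+\frac{4s^2b_1^2}{(1-s)^2(1+2s)}\right]\right\}y_E^2 .
\end{equation}
We take the real part and use $T(s)\cos(\pi s/2)=(1+s)B_T(s/2)$. The result is
\[
\ln\frac{\pi^2\cP_T}{2H_0^2}=2B_T(\eta)\,\bar y+2D\,\bar y^2,
\]
where
\begin{equation}
D=B_T(\eta)^2\tan^2\pi\eta-B_T(2\eta)\left[\sigma+\frac{2\eta(6\eta-1)(1-\eta)}{(1+2\eta)(1-2\eta)^2}\right].
\end{equation}
Finally, $\bar y\propto k^{-2\eta}$ and $2\eta\bar y=\epsilon[1+(1-\theta-\eta)\epsilon_H/\eta]$ to this order. Thus
\begin{equation}\label{nt2}
n_T=-2B_T\,\epsilon-\frac{2\epsilon^2}{\eta}\left[B_T\left(1+\tfrac23\eta\theta\right)(1-\theta-\eta)+D\right]+\cdots .
\end{equation}
By analytic continuation this holds for $\eta>-1/2$. The remainder is $o(\epsilon^2)$, and it is $O(\epsilon^3)$ for $\eta>-1/3$.

\subsection{The consistency relation}

Let $r=\cP_T/\cP_\zeta$, and let $r_k=\mathcal D^2r$ be this ratio with the super-horizon growth removed. The two coincide for $\eta<3/2$. At leading order, Eqs.~\eqref{Ps} and \eqref{Pt} give
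\begin{equation}\label{r}
r_k=\frac{16\,\epsilon}{\cN(|3/2-\eta|)} .
\end{equation}
For $-1<\eta<3/2$ we eliminate $\epsilon$ with Eq.~\eqref{nt} and $\eta$ with Eq.~\eqref{ns}:
\begin{equation}\label{cons}
\boxed{\;r=-8n_T\,\frac{2^{\,n_s-2}\sqrt\pi}{\Gamma\!\left(2-\frac{n_s}{2}\right)\Gamma\!\left(\frac{1+n_s}{2}\right)}\left[1+O(\epsilon^{\gamma-1})\right].\;}
\end{equation}
This relation contains only observables and holds uniformly for $0\le F\le\infty$. For $\eta>-1/2$, its first correction follows from Eqs.~\eqref{Ps}, \eqref{ns}, \eqref{Pt} and \eqref{nt2}.

The coupling can instead be read from the running $\alpha_s=\dd n_s/\dd\ln k$. In the same range of $\eta$, at leading order,
\begin{equation}
\frac{\alpha_s}{r}=\frac{\eta}{4}\,\cN(3/2-\eta)\,B_S(\eta)\,\mathcal K(\eta,\theta).
\end{equation}
Since $1+\eta+2\eta^2\ge7/8$ and $\eta(1+3\eta)\ge-1/12$, we have $\partial_\theta\mathcal K\le-7/8+1/9<0$ for $0\le\theta\le1$. So this leading coefficient determines $F$ uniquely, except at $\eta=0$, $3/4$ and $5/4$, where it vanishes.

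Two exactly solvable cases test these results. The first is $\eta=0$, $\theta=1$, which is power-law inflation with constant $\cG$ and $c$. There $n_T=-2\epsilon_H/(1-\epsilon_H)$ and $r=16(\cG_S/\cG_T)(c_s/c_t)^{3-n_T}$. Hence $r/(-8n_T)=1-5\epsilon/3+O(\epsilon^2)$. As $\eta\to0$ our formulae give $1-(3-4\theta/3)\epsilon$, which agrees.

The second is $\eta=1$ in GR. In conformal time $\tau$, $a=k_0/[H_0\sinh(-k_0\tau)]$ and $H=H_0\cosh k_0\tau$, so $\epsilon_k=k_0^2/k^2$. The tensor and scalar Mukhanov--Sasaki potentials are $k_0^2(1+2/\sinh^2k_0\tau)$ and $k_0^2(1-2/\cosh^2k_0\tau)$. Their elementary solutions give $\cP_T\propto(1-\epsilon_k)^{-1/2}$ and $\cP_\zeta\propto k^2(1-\epsilon_k)^{1/2}$. Thus
\begin{equation}
n_T=-\frac{\epsilon}{1-\epsilon},\qquad n_s-1=2+\frac{\epsilon}{1-\epsilon}.
\end{equation}
Equations~\eqref{ns} and \eqref{nt2} agree with this, since $B_S=-1/6$, $\mathcal K=3$ and $B_T=D=1/2$. The Bessel formulae of Ref.~\cite{LGY} give $n_T=-2\epsilon/9$. Their two orderings give $n_s-1=2+2\epsilon$ and $n_s-1=2-(2+4\gamma_E+4\ln2)\epsilon$, where $\gamma_E$ is Euler's constant. Neither ordering is correct. Table~\ref{tab} makes the comparison for ultra-slow roll, where the signs differ as well.

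\begin{table}[h]
\caption{First-order tilts for ultra-slow roll, $\eta=3$. The Bessel values use the ordering adopted in Ref.~\cite{LGY}. In the high friction limit $\epsilon_H\simeq3\epsilon$.}\label{tab}
\begin{tabular}{lcccc}
\toprule
 &\multicolumn{2}{c}{$(n_s-1)/\epsilon_H$}&\multicolumn{2}{c}{$n_T/\epsilon_H$}\\
 &\ Eq.~\eqref{ns}\ &\ Bessel\ &\ Eq.~\eqref{nt}\ &\ Bessel\ \\
\midrule
GR limit&$-135/2$&$30/7$&$-9/2$&$2/7$\\
High friction limit&$333/2$&$-124/7$&$-3/2$&$20/21$\\
\bottomrule
\end{tabular}
\end{table}

\section{The duality in constant-roll inflation}\label{sec:dual}

\subsection{The derivative coupling}

Let $\eta\neq0$, and let $(\phi_0,H_0)$ be a point at which $\dot\phi\to0$. Near it $\dot\phi\simeq-\eta H_0(\phi-\phi_0)$, so Eq.~\eqref{bg} gives
\begin{equation}
V(\phi_0)=3H_0^2,\qquad V_{,\phi}(\phi_0)=0,\qquad V_{,\phi\phi}(\phi_0)=\eta(3-\eta)(1+3F_0)H_0^2 .
\end{equation}
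For every $M$, the rates $\eta=\alpha$ and $\eta=3-\alpha$ are therefore the two branches of one quadratic potential, as they are in GR \cite{Morse}.

The leading terms of Eqs.~\eqref{ns} and \eqref{r} depend on $\eta$ only through $|\nu|=|3/2-\eta|$. For given $M$, $\epsilon$ depends only on $H$ and $\dot\phi$. Hence \emph{the two branches, compared at equal $H$ and $\dot\phi$, have the same $n_s$ and $r_k$ at leading order for every coupling}. This remains true when the super-horizon growth is included. Using $\epsilon\propto a^{-2\eta}$ in Eq.~\eqref{Ps}, the leading ratio at time $N_f$ is
\begin{equation}
r=\frac{16\,\epsilon_f}{\cN(|\nu|)}\,x_f^{\,2|\nu|-3}
\end{equation}
on both branches. It agrees between them when $H$ and $\dot\phi$ agree at $N_f$.

Equation~\eqref{r} is the same as the formula for $r$ in Ref.~\cite{LGY}, where the branches were compared at equal $\epsilon_H$. In GR the two comparisons coincide. With the coupling, $\epsilon_H\simeq(1+2\eta\theta/3)\epsilon$ contains $\ddot\phi$, so equal $\epsilon_H$ means different field velocities. This factor accounts for the whole reported mismatch.

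The duality does fail at the next order, and no coupling restores it. Take $0<\alpha<3/2$, and allow the two models to have different couplings and initial data. By Eq.~\eqref{Pt}, the departure of $\cP_T$ from its large-$k$ limit in the first model is asymptotically proportional to $B_T(\alpha)k^{-2\alpha}$, and $B_T(\alpha)>0$. In the second model it is $O(k^{-2(3-\alpha)})$, which decays faster. So the two tensor spectra never coincide. At equal $\epsilon$ the leading tilts are in the ratio $B_T(3-\alpha)/B_T(\alpha)$, which tends to $9/4$ as $\alpha\to0$.

\subsection{Horndeski theories}

The coupling drops out for a general reason. Let $G_2,\dots,G_5$ be the Horndeski functions of $\phi$ and $X=\dot\phi^2/2$, in the conventions of Ref.~\cite{KYY} with $G_2=K$. Evaluating their derivatives at $X=0$, define
\begin{equation}\label{Hdef}
\begin{gathered}
\Omega^2=2G_4(\phi,0),\qquad \omega=\frac{\dot\Omega}{\Omega},\qquad
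Z=\frac{G_{2X}-2G_{3\phi}}{\Omega^2},\qquad Q=\frac{2X(G_{4X}-G_{5\phi})}{\Omega^2},\\
\epsilon=\frac{ZX+3\omega^2}{H^2}+3Q .
\end{gathered}
\end{equation}
Our model has $G_2=X-V$ and $G_4=1/2+X/(2M^2)$, for which $Q$ and $\epsilon$ reduce to the earlier definitions.

\begin{theorem}\label{th2}
Let the $G_i$ be analytic near $(\phi_0,0)$, with $G_4(\phi_0,0)>0$. Consider a solution on which $\dot\phi\to0$, $\phi\to\phi_0$ and $H\to H_0>0$ in the past or in the future. Suppose that $-\ddot\phi/(H\dot\phi)$ is a constant $\eta$, or more generally an analytic function of $\dot\phi$ with limit $\eta$, where $\eta>-1$ and $\eta\ne0,3/2$. Suppose also that $\epsilon/\dot\phi^2$ has a positive limit. Then, in the adiabatic vacuum and as $\epsilon_k\to0$,
\begin{equation}
n_s-1=3-|3-2\eta|+o(1),\qquad r_k=\frac{16\epsilon}{\cN(|3/2-\eta|)}+o(\epsilon),\qquad n_T=-2B_T(\eta)\epsilon+o(\epsilon).
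\end{equation}
In particular, the leading $n_s$ and $r_k$ are invariant under $\eta\to3-\eta$ at fixed $\epsilon$. For $\eta<3/2$, relation \eqref{cons} holds with relative error $o(1)$.
\end{theorem}

\begin{proof}
Take $\lambda=|\dot\phi|$. At $\lambda=0$ the Friedmann constraint is $G_2+6H^2G_4=0$, whose derivative in $H$ is nonzero. So $H$ is analytic in $(\phi,\dot\phi)$. The equation $\dd\phi/\dd\dot\phi=\dot\phi/\ddot\phi$ is then regular at $\lambda=0$, where its right side equals $-1/(\eta H_0)$. Hence the background is analytic in $\lambda$, and time derivatives do not lower the order in $\lambda$.

Up to terms of order $\lambda^3$, the coefficients of Ref.~\cite{KYY} are
\begin{gather*}
\cG_T=\Omega^2(1-Q),\qquad \cF_T=\Omega^2(1+Q),\qquad \Theta=\Omega^2(H+\omega)(1-3Q),\\
\Sigma=\Omega^2\left(ZX-3H^2-6H\omega+18H^2Q\right).
\end{gather*}
To the same order, the sum of the two gravitational background equations is
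\[
\dot H+\dot\omega-H\omega+2\omega^2+ZX+3H^2Q-H\dot Q=0 .
\]
Introduce $\hat a=\Omega a$ and $\dd\hat t=\Omega\,\dd t$, so that $\hat H=(H+\omega)/\Omega$. This divides each $\cG$ and $\cF$ by $\Omega^2$. The last equation and Eq.~\eqref{KYY} then give, up to $O(\lambda^3)$,
\begin{equation}
\hat\epsilon_H=\epsilon+2\eta Q,\qquad \hat\cG_T=1-Q,\qquad \hat\cF_T=1+Q,\qquad \hat\cG_S=\hat\cF_S=\epsilon .
\end{equation}
These are Eqs.~\eqref{flow} and \eqref{GF} at leading order. Since $\epsilon/\lambda^2$ has a positive limit, hypothesis \eqref{hyp} holds with $s=\eta$ and with the same values of $\nu$ as before.

For scalars, apply Theorem~\ref{th1} with $n=0$, to $\zeta$ if $\eta<3/2$ and to $\Pi$ if $\eta>3/2$. This gives the leading term of Eq.~\eqref{Ps}, with $\hat H$ in place of $H$. For tensors, apply it with $n=2$, which is allowed because $\eta>-1$. The tensor equation has no term linear in $\lambda$. Its term of order $\lambda_k^2$ has the form \eqref{pw}, with $p_1=-w_1=\epsilon/(2\eta)$ and $w_0=-p_0=\hat\epsilon_H/(2\eta)$. Equation~\eqref{resp} therefore gives Eq.~\eqref{Pt} in the hatted variables, with remainder $o(\epsilon)$. Taking the ratio of the spectra and differentiating completes the proof.
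\end{proof}

The hypotheses exclude, for example, $G_2=X^2-V$, whose sound speed does not tend to one. They also exclude a coupling of $\phi$ to the squared Weyl tensor, which is known to modify the consistency relation \cite{BLP}.

\section{Conclusion}\label{sec:con}

We have derived the spectra of constant-roll inflation with non-minimal derivative coupling, with remainders that are uniform in the coupling. The tilts \eqref{ns} and \eqref{nt2} replace the Bessel-approximation formulae and remove their ordering ambiguity. Once the spectra are written in terms of $\epsilon=(1+3F)\dot\phi^2/(2H^2)$, the coupling disappears from the leading $n_s$, $r$ and $n_T$. This gives the consistency relation \eqref{cons} and restores the duality between slow roll and ultra-slow roll. Both hold near any regular de Sitter point of a Horndeski theory, in the sense of Theorem~\ref{th2}. The tensor tilt distinguishes the two branches, and the scalar running measures the coupling.

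The results are asymptotic statements in linear perturbation theory, and we do not claim that the series converge. They apply to modes that are in the adiabatic vacuum well inside the horizon during the constant-roll stage. Modes excited by a sharp transition need an additional matching calculation \cite{MPTW}. We have not treated the scalar spectrum at $\eta=3/2$, where $\zeta$ grows logarithmically. For $\eta\le-1$ we obtain only the leading order, because corrections of order $\epsilon_k$ are then no larger than the gradient terms generated at the end of the stage.

\end{document}
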